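\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\M}{\mathbb M}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\bw}{\mathbf w}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hgt}{\operatorname{ht}}
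\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\actson}{\curvearrowright}

\title[Bernoulli actions of non properly proximal groups]
{A direct proof of rigidity for Bernoulli actions of non properly proximal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma\actson X$ be a Bernoulli action with diffuse base of an i.c.c.\ group that is neither amenable nor properly proximal. We prove that if $L^\infty(X)\rtimes\Gamma\cong L\Lambda$, then $\Lambda\cong\Sigma\rtimes\Gamma$, where $\Sigma$ is abelian and $\Gamma\actson\widehat\Sigma$ is conjugate to $\Gamma\actson X$. Ding proved this for weakly amenable $\Gamma$ with Cowling--Haagerup constant $1$. Our proof consists mostly of computations with supports in $\Z\wr\Gamma$ and needs no approximation property. As a consequence, Ding's unique Cartan subalgebra result holds for any finite Cowling--Haagerup constant.
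\end{abstract}

\maketitle

\section{Introduction}

A free ergodic probability measure preserving (p.m.p.) action $\Gamma\actson X$ of a countable group produces a II$_1$ factor $L^\infty(X)\rtimes\Gamma$ with a distinguished Cartan subalgebra $L^\infty(X)$. Recovering this subalgebra from the factor is a basic goal of Popa's deformation/rigidity theory \cite{Pop06a,Pop06b}, and Popa has conjectured that it is unique up to unitary conjugacy for all Bernoulli actions of nonamenable groups \cite[Problem III]{Ioa18}.

For Bernoulli actions, uniqueness among group measure space Cartan subalgebras was obtained for property (T) groups in \cite{Ioa11} and for product groups in \cite{IPV13}. For weakly amenable properly proximal groups, the conjecture follows from work of Boutonnet, Ioana and Peterson \cite{BIP21}, which builds on \cite{PV14}. The non properly proximal groups, among which are the inner amenable ones, were taken up by Ding. His main theorem \cite[Theorem 1.1]{Din24} is the following statement under the additional hypothesis that $\Gamma$ is weakly amenable with $\Lambda_{\rm cb}(\Gamma)=1$. We give a simpler proof, in which that hypothesis plays no role.

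\begin{thm}\label{thm:main}
Let $\Gamma$ be a countable i.c.c.\ group that is nonamenable and non properly proximal, and let $\Gamma\actson X=X_0^\Gamma$ be the Bernoulli action over a diffuse standard probability space $X_0$. If $\Lambda$ is a countable group with $L^\infty(X)\rtimes\Gamma\cong L\Lambda$, then $\Lambda\cong\Sigma\rtimes\Gamma$ for an action of $\Gamma$ by automorphisms of an infinite abelian group $\Sigma$, and $\Gamma\actson\widehat\Sigma$ is conjugate to $\Gamma\actson X$. Moreover, the given isomorphism carries $L^\infty(X)$ onto a unitary conjugate of $L\Sigma$.
\end{thm}

As in \cite{Din24}, this combines with \cite{BIP21} to give a unique Cartan subalgebra result. An action is called algebraic if it is an action by automorphisms of a compact metrizable abelian group with its Haar measure. The case $\Lambda_{\rm cb}(\Gamma)=1$ of the next theorem is \cite[Theorem 1.2]{Din24}.

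\begin{thm}\label{thm:cartan}
Let $\Gamma$ be a countable i.c.c.\ group that is nonamenable and weakly amenable, and let $\Gamma\actson X$ be its Bernoulli action with diffuse standard base. If $L^\infty(X)\rtimes\Gamma=L^\infty(Y)\rtimes\Lambda$ for a free ergodic algebraic action $\Lambda\actson Y$, then $L^\infty(Y)$ is a unitary conjugate of $L^\infty(X)$.
\end{thm}

Let us compare the two proofs of Theorem~\ref{thm:main}. Following \cite{PV10,Ioa11,IPV13}, both study the comultiplication $\Delta$ of $L\Lambda=L(\Z\wr\Gamma)$, and both have two halves.

The first half conjugates $\Delta(L\Gamma)$ into $L\Gamma\ovt L\Gamma$. In \cite{Din24} this rests on proper proximality and biexactness for von Neumann algebras \cite{DKEP23,DP23}, and passes through boundary pieces, normal biduals and relative amenability. We use none of these. Multiplying $(a,s)\in\Z\wr\Gamma$ on the right by a fixed element changes the configuration $a$ only near $s$. We therefore apply a malleable deformation only to the part of $a$ that is far from $s$. In the limit the resulting operator commutes with right multiplication, and so it produces right invariant functions on the boundary of $\Gamma$. Non proper proximality of the group applies directly to these functions, and shows that the deformation converges uniformly on the unitaries $\Delta(u_g)$, $g\in\Gamma$ (Section~\ref{sec:uniform}). Popa's usual argument then gives the conjugacy (Section~\ref{sec:conj}).

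For the second half, \cite{Din24} refers to the proof of \cite[Theorem 8.2]{IPV13}, which depends on the general intertwining and conjugacy theorems of \cite[Sections 5 and 6]{IPV13}. We replace these theorems by one orthogonality lemma (Lemma~\ref{lem:orth}), used twice. It first bounds from below the largest Fourier coefficient of $u_g$ with respect to $\Lambda$, which allows us to conjugate $\Gamma$ into $\T\Lambda$. It then shows that $L^\infty(X)$ is spanned by elements of $\Lambda$.

Apart from textbook facts, the proof of Theorem~\ref{thm:main} uses three general results from the literature, stated below as Theorems~\ref{thm:BIP}, \ref{thm:Popa} and~\ref{thm:IPV}.

\section{Preliminaries}

\subsection{The wreath product and its deformation}\label{sec:def}
Throughout, $\Gamma$ is a countable nonamenable group. Let $H$ be the group of finitely supported functions $a:\Gamma\to\Z$, and put $(s\cdot a)(r)=a(s^{-1}r)$ and $|a|^2=\sum_r a(r)^2$. Every nonzero $a\in H$ has finite stabilizer in $\Gamma$. Let $G=H\rtimes\Gamma$, with product $(a,s)(b,k)=(a+s\cdot b,sk)$, and set
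\[
M=LG,\qquad A=LH,\qquad Q=L\Gamma,\qquad \cM=M\ovt M,\qquad \cQ=Q\ovt Q.
\]
The canonical unitaries of $M$ and $\cM$ are denoted by $u_x$, for $x\in G$ and $x\in G^2$. Since $X_0$ is diffuse, we may identify $\Gamma\actson L^\infty(X)$ with $\Gamma\actson A$, and $L^\infty(X)\rtimes\Gamma$ with $M$. For $Z\subset G$ and a tracial von Neumann algebra $N$, we write $P_Z$ for the projection of $L^2(M\ovt N)$ onto $\ell^2Z\ot L^2N$. For $Z\subset G^2$, the same symbol denotes the projection of $L^2\cM$ onto $\ell^2Z$.

We use a malleable deformation in the sense of Popa \cite{Pop06a}. It is Sinclair's deformation \cite{Sin11} for the cocycle $(a,s)\mapsto a$, with the uniform distribution in place of the Gaussian one. Give $I=[-\pi,\pi]$ its normalized Lebesgue measure, let $G$ act on $I^\Gamma$ through the shift of $\Gamma$, and put $\tilde M=L^\infty(I^\Gamma)\rtimes G\supset M$. For finitely supported $\zeta:\Gamma\to\R$ let $\chi_\zeta(y)=\exp(i\sum_r\zeta(r)y_r)$. Then $u_{(a,s)}\chi_\zeta=\chi_{s\cdot\zeta}u_{(a,s)}$ and
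\begin{equation}\label{eq:sinc}
\tau(\chi_\zeta)=\prod_{r\in\supp\zeta}\frac{\sin\pi\zeta(r)}{\pi\zeta(r)}\in[-\tfrac12,1].
\end{equation}
For fixed $t\ne0$, this shows that $\tau(\chi_{ta})\to0$ as $|a|\to\infty$ in $H$. Define trace preserving automorphisms $\alpha_t$, $t\in\R$, and $\beta$ of $\tilde M$ by
\[
\alpha_t(u_{(a,s)})=\chi_{ta}u_{(a,s)},\qquad \alpha_t(\chi_\zeta)=\chi_\zeta,\qquad
\beta|_M=\id,\qquad \beta(\chi_\zeta)=\chi_{-\zeta}.
\]
Then $(\alpha_t)$ is a continuous one-parameter group and $\beta\alpha_t=\alpha_{-t}\beta$. The functions $\chi_a$, $a\in H$, form an orthonormal basis of $L^2(I^\Gamma)$. Hence
\begin{equation}\label{eq:time1}
M\alpha_1(M)\text{ is total in }L^2\tilde M,\qquad\text{and}\qquad E_M\circ\alpha_1|_M=E_Q.
\end{equation}

\subsection{Proper proximality}
Let $\partial\Gamma$ be the compact space of free ultrafilters on $\Gamma$, on which $\Gamma$ acts by left and right translation. We need only the following characterization, which \cite{BIP21} credits to Ozawa.

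\begin{thm}[{\cite[Theorem 4.3]{BIP21}}]\label{thm:BIP}
The group $\Gamma$ is non properly proximal if and only if the algebra of right invariant elements of $C(\partial\Gamma)^{**}$ has a left invariant state.
\end{thm}

In that case we fix such a state and extend it to a state $\varphi$ on $C(\partial\Gamma)^{**}$. Bounded Borel functions on $\partial\Gamma$ are viewed in $C(\partial\Gamma)^{**}$ by integration against Radon measures. The next lemma is a quantitative form of the argument used for arrays in \cite[Section 3.3]{BIP21}.

\begin{lem}\label{lem:gap}
Let $\Gamma$ be nonamenable and non properly proximal, and let $\rho:\Gamma\to\cU(\cK)$ be weakly contained in the regular representation. There are a finite set $S\subset\Gamma$ and $C>0$ with the following property. Let $\eps\ge0$, and let $\xi_n$ be maps from $\Gamma$ to the unit ball of $\cK$ such that
\[
\lim_n\lim_{g\to\omega}\|\xi_n(gk)-\xi_n(g)\|=0,\qquad
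\limsup_n\lim_{g\to\omega}\|\xi_n(hg)-\rho(h)\xi_n(g)\|\le\eps
\]
for all $\omega\in\partial\Gamma$, $k\in\Gamma$ and $h\in S$. Then $F(\omega)=\liminf_n\lim_{g\to\omega}\|\xi_n(g)\|^2$ satisfies $\varphi(F)\le C\eps$.
\end{lem}

\begin{proof}
By Arveson's theorem, $\rho:C_r^*\Gamma\to\B(\cK)$ extends to a u.c.p.\ map on $\B(\ell^2\Gamma)$, which is automatically equivariant. As $\ell^\infty\Gamma$ has no invariant mean, $\B(\cK)$ has no $\Ad\rho$-invariant state. By the Hahn--Banach theorem there are a finite set $S$ and self-adjoint $R_h\in\B(\cK)$ with $\sum_{h\in S}(R_h-\rho(h)^*R_h\rho(h))\ge1$. Put $C=2\sum_h\|R_h\|$ and $f_{h,n}(g)=\langle R_h\xi_n(g),\xi_n(g)\rangle$. Then
\[
\|\xi_n(g)\|^2\le\sum_{h\in S}\Big(f_{h,n}(g)-f_{h,n}(hg)+2\|R_h\|\,\|\xi_n(hg)-\rho(h)\xi_n(g)\|\Big).
\]
View $f_{h,n}$ in $C(\partial\Gamma)$, and let $f_h\in C(\partial\Gamma)^{**}$ be its weak$^*$ limit along a fixed free ultrafilter on $\N$. By dominated convergence, $f_h$ is right invariant. Fatou's lemma, applied to each positive Radon measure, gives $F\le\sum_h(f_h-f_h(h\,\cdot))+C\eps$. Now apply $\varphi$.
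\end{proof}

\subsection{Popa's intertwining-by-bimodules}

\begin{thm}[{\cite[Theorem 2.1 and Corollary 2.3]{Pop06a}}]\label{thm:Popa}
Let $N$ be a separable tracial von Neumann algebra with von Neumann subalgebras $P\subset pNp$ and $B\subset N$, and let $\cG\subset\cU(P)$ be a group generating $P$. The following are equivalent.
\begin{enumerate}
\item There are $m\ge1$, a projection $q\in\M_m(B)$, a unital normal $*$-homomorphism $\theta:P\to q\M_m(B)q$ and a nonzero partial isometry $V\in p\M_{1,m}(N)q$ with $yV=V\theta(y)$ for all $y\in P$.
\item No sequence $w_n\in\cG$ satisfies $\|E_B(yw_nz)\|_2\to0$ for all $y,z\in N$.
\end{enumerate}
\end{thm}

The notation $P\prec B$ means that these conditions hold.

\subsection{The comultiplication}
Suppose that $M=L\Lambda$, with canonical unitaries $v_s$ and Fourier coefficients $\hat y(s)=\tau(yv_s^*)$. The comultiplication is the embedding $\Delta:M\to\cM$ with $\Delta(v_s)=v_s\ot v_s$. Its range is fixed pointwise by the flip $z\mapsto z_{21}$ of $\cM$.

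We say that a bounded sequence $y_n\in\cM$ \emph{escapes} if $\|P_{(F\times G)\cup(G\times F)}y_n\|_2\to0$ for all finite $F\subset G$. This property is preserved by $E_\cQ$. It is also preserved by left and right multiplication by canonical unitaries and hence, by $\|\cdot\|_2$-approximation, by any fixed elements of $\cM$. The following facts are standard; compare \cite[Proposition 7.2]{IPV13}.

\begin{lem}\label{lem:comult}
Put $w_g=\Delta(u_g)$ for $g\in\Gamma$.
\begin{enumerate}
\item If $g_n\to\infty$, then $w_{g_n}$ escapes.
\item For $N=M$ and for $N=\tilde M$, the representation $\Ad w_g$ on $L^2(\tilde M\ominus M)\ot L^2N$ is weakly contained in the regular representation of $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $x\in G$ we have $\|P_{\{x\}\times G}w_g\|_2^2=\sum_s|\hat u_g(s)|^2|\hat u_x(s)|^2$. This tends to $0$ as $g\to\infty$, by dominated convergence. The other leg is symmetric.

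(2) The group $\Gamma$ permutes $\{\chi_a\mid 0\ne a\in H\}$ with finite stabilizers. So the $M$-bimodule $L^2(\tilde M\ominus M)$ embeds in a multiple of $\ell^2(G/H)\ot\ell^2G=L^2M\ot_AL^2M$. Now $E_A\ot\id$ is a pointwise $\|\cdot\|_2$-limit of maps $E_{A_j}\ot\id$ with $A_j\subset A$ finite dimensional. Thus the $M\ovt N$-bimodule in (2) is weakly contained in $(L^2M\ot L^2M)\ot L^2N$, where the first factor is the coarse $M$-bimodule. By Fell's absorption principle for $\Lambda\times\Lambda$, this last space is a multiple of the coarse bimodule when $M$ acts through $\Delta$. On the coarse bimodule, $\Ad u_g$ is a multiple of the regular representation.
\end{proof}

\begin{thm}[{\cite[Theorem 3.3]{IPV13}}]\label{thm:IPV}
Let $\Lambda$ be any countable group and $\Omega\in L\Lambda\ovt L\Lambda$ a unitary with
\[
\Omega_{21}\in\T\Omega,\qquad(\Delta\ot\id)(\Omega)(\Omega\ot1)\in\T\,(\id\ot\Delta)(\Omega)(1\ot\Omega).
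\]
Then $\Omega=\Delta(W^*)(W\ot W)$ for some unitary $W\in L\Lambda$.
\end{thm}

\section{Non proper proximality and uniform convergence}\label{sec:uniform}

This section contains the only use of non proper proximality. Let $N$ be a tracial von Neumann algebra, $\cN=M\ovt N$ and $\tilde\cN=\tilde M\ovt N$. We write $\alpha_t$ for $\alpha_t\ot\id$ and $E$ for the projection of $L^2\tilde\cN$ onto $L^2\cN$. The following is a form of Popa's spectral gap rigidity \cite{Pop08}. The closest earlier result is \cite[Theorem 1.5]{Din22}, which treats subalgebras of $M$ for exact $\Gamma$ by means of biexactness.

\begin{prop}\label{prop:uniform}
Let $\Gamma$ be nonamenable and non properly proximal, and let $w:\Gamma\to\cU(\cN)$ be a homomorphism. Suppose that $\lim_{g\to\infty}\|P_Fw_g\|_2=0$ for all finite $F\subset G$, and that $\rho=\Ad w$ on $L^2(\tilde\cN\ominus\cN)$ is weakly contained in the regular representation. Then
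\[
\lim_{t\to0}\ \sup_{g\in\Gamma}\|\alpha_t(w_g)-w_g\|_2=0.
\]
\end{prop}

We begin by truncating the deformation. Fix finite sets $K_n$ increasing to $\Gamma$, and put
\[
B_n=\{(a,s)\in G\mid |a|^2\le n\},\qquad p_n=P_{B_n},\qquad q_n=P_{HK_n},\qquad
\zeta_n(a,s)=a\,1_{\Gamma\setminus sK_n}.
\]
Define partial isometries $V_{t,n}:L^2\cN\to L^2\tilde\cN$ by
\[
V_{t,n}(u_x\ot z)=1_{B_n}(x)\,\chi_{t\zeta_n(x)}u_x\ot z\qquad(x\in G,\ z\in N).
\]

For $\omega\in\partial\Gamma$, let $\cH=L^2(\cN^\omega)$. This is the closure, in the Hilbert space ultrapower of $L^2\cN$, of the families $(y_g)_{g\in\Gamma}$ that are bounded in operator norm. Define $\tilde\cH=L^2(\tilde\cN^\omega)\supset\cH$ likewise. These are normal bimodules over $\cN$ and $\tilde\cN$, respectively. Bounded operators act entrywise on Hilbert space ultrapowers.

\begin{lem}\label{lem:trunc}
The projections $p_n,q_n$ preserve $\cH$, and $V_{t,n}\cH\subset\tilde\cH$. On $\cH$, they converge strongly to commuting $\cN$-bimodular projections $p,q$ and to operators $V_t$ with $V_t^*V_t=p$. For $y,z\in\cN$ and $\xi\in\cH$,
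\[
V_t(y\xi z)=
\begin{cases}
y\,V_t(\xi)\,z&\text{if }q\xi=\xi,\\
\alpha_t(y)\,V_t(\xi)\,z&\text{if }q\xi=0.
\end{cases}
\]
\end{lem}

\begin{proof}
Let $\cE$ be the set of $f\in\ell^\infty G$ for which the diagonal operators $f\ot1$ and $\bar f\ot1$ preserve $\cH$. It is a translation invariant unital C$^*$-algebra. It contains the positive definite functions, since these define completely positive maps on $\cN$. In particular it contains $1_H$, hence $1_{HK_n}$, and by Schoenberg's theorem it contains $\psi(a,s)=e^{-|a|^2}$. By functional calculus, $1_{B_n}$ and $1_{B_n}/\psi$ belong to $\cE$. So, for each $r\in\Gamma$, does the finitely valued function
\[
x=(a,s)\longmapsto 1_{B_n}(x)\,\psi\big(x(\delta_r,e)\big)/\psi(x)=1_{B_n}(x)\,e^{-2a(sr)-1}.
\]
Thus $\cE$ contains the indicator of $B_{n,b}=\{(a,s)\in B_n\mid a(sr)=b(r)\text{ for all }r\in K_n\}$ for each $b\in H$ supported in $K_n$. Only finitely many of these sets are nonempty, and
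\[
V_{t,n}\xi=\sum_b\alpha_t(P_{B_{n,b}}\xi)\,\chi_{-tb}.
\]
This proves the first assertion.

The commuting projections $p_n$ and $q_n$ increase with $n$. Every left or right translate of $B_j$ lies in some $B_n$, and the same is true of the sets $HK_j$. So the limits $p,q$ commute with both actions of $G$ and of $N$, and by normality with those of $\cN$.

Since $V_{t,n}=V_{t,n}p$, it suffices to prove the remaining assertions when $\xi=p_j\xi$ for some $j$. For finite $L\subset\Gamma$, put $Z(L)=\{(a,s)\in B_j\mid a|_{sL}\ne0\}$. An element of $B_j$ belongs to at most $j$ of the sets $Z(\{r\})$, so $\sum_{r\in\Gamma}\|P_{Z(\{r\})}\xi\|^2\le j\|\xi\|^2$. Therefore
\begin{equation}\label{eq:tail}
\|P_{Z(L)}\xi\|^2\le\sum_{r\in L}\|P_{Z(\{r\})}\xi\|^2\longrightarrow0
\quad\text{as $L$ leaves every finite subset of $\Gamma$.}
\end{equation}
For $m\ge n\ge j$ we have $\|V_{t,m}\xi-V_{t,n}\xi\|\le2\|P_{Z(K_m\setminus K_n)}\xi\|$. Hence $V_t$ exists and $V_t^*V_t=p$.

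As $V_t$ is $N$-bimodular, by normality we need only consider multiplication by $u_{x'}$, where $x'=(b,k)\in G$. Take $n\ge j$ so large that $x'B_j\cup B_jx'\subset B_n$ and $\supp b\subset kK_n$. For $x=(a,s)$ we then have
\[
\zeta_n(xx')=a\,1_{\Gamma\setminus skK_n},\qquad
\zeta_n(x'x)=k\cdot\zeta_n(x)+b\,1_{\Gamma\setminus ksK_n}.
\]
The first identity gives $\|V_{t,n}(\xi u_{x'})-V_{t,n}(\xi)u_{x'}\|\le2\|P_{Z(K_n\triangle kK_n)}\xi\|$, which tends to $0$ by \eqref{eq:tail}. For left multiplication, consider the last term of the second identity. If $q\xi=\xi$, we may assume that $\xi=q_j\xi$. For large $n$ the term vanishes for all $s\in K_j$, and so $V_{t,n}(u_{x'}\xi)=u_{x'}V_{t,n}\xi$. On the other hand, for fixed $n$ the term equals $b$ for all but finitely many $s$. If $q\xi=0$, these $s$ contribute nothing, and so $V_{t,n}(u_{x'}\xi)=\alpha_t(u_{x'})V_{t,n}\xi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
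Take $S$ and $C$ from Lemma~\ref{lem:gap}. For each $\omega\in\partial\Gamma$, let $\bw=(w_g)_g\in\cH$. We regard expressions such as $\|p\bw\|=\lim_n\lim_{g\to\omega}\|p_nw_g\|_2$ as functions of $\omega$. They are pointwise limits of sequences of continuous functions, hence Borel.

Given contractions $T_n:L^2\cN\to L^2\tilde\cN$, put $\xi_n(g)=\big((1-E)T_nw_g\big)w_g^*$. For $h,k\in\Gamma$,
\begin{align*}
\lim_{g\to\omega}\|\xi_n(g)\|&=\|(1-E)T_n\bw\|,\\
\lim_{g\to\omega}\|\xi_n(hgk)-\rho(h)\xi_n(g)\|&\le\|T_n(w_h\bw w_k)-w_hT_n(\bw)w_k\|.
\end{align*}
We apply Lemma~\ref{lem:gap} to three choices of $T_n$, one for each term of $1=(1-p)+pq+p(1-q)$.

First let $T_n=\alpha_{1/n}$. The lemma applies with $\eps=0$. The operator $ET_n$ is diagonal with entries $\tau(\chi_{a/n})$, which tend to $0$ as $|a|\to\infty$. So $ET_n=ET_np$ on $\cH$, and $\|(1-E)T_n\bw\|^2\ge1-\|p\bw\|^2$. Hence
\begin{equation}\label{eq:one}
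\varphi\big(\|(1-p)\bw\|^2\big)=0.
\end{equation}

Next let $T_n=V_{1,n}q_n$. The limit $V_1q$ is bimodular, so again $\eps=0$. By \eqref{eq:sinc}, $ET_n=P_F$ for the finite set $F=\{(a,s)\in B_n\mid s\in K_n,\ \supp a\subset sK_n\}$. Thus $ET_n\bw=0$, and
\begin{equation}\label{eq:two}
\varphi\big(\|pq\bw\|^2\big)=0.
\end{equation}

Finally let $T_n=V_{t,n}(1-q_n)$, with limit $W_t=V_t(1-q)$, and put $p'=p(1-q)$. For $f\in L^\infty(I^\Gamma)$ we have $V_{t,n}^*fV_{t,n}=\tau(f)p_n$. Together with Lemma~\ref{lem:trunc}, this gives $W_t^*yW_t=E(\alpha_{-t}(y))p'$ for $y\in L^\infty(I^\Gamma)\alpha_t(\cN)$, and then for all $y\in\tilde\cN$ by normality. Applied to $y^*y$, it shows that $\|yW_t\bw\|\le\|y\|_2$. Since
\[
W_t(w_h\bw w_k)-w_hW_t(\bw)w_k=(\alpha_t(w_h)-w_h)W_t(\bw)w_k,
\]
Lemma~\ref{lem:gap} applies with $\eps_t=\max_{h\in S}\|\alpha_t(w_h)-w_h\|_2$, and
\begin{equation}\label{eq:three}
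\varphi\big(\|(1-E)W_t\bw\|^2\big)\le C\eps_t.
\end{equation}

By \eqref{eq:sinc} we have $\|\chi_\zeta-1\|_2\le2\|\chi_\zeta-\tau(\chi_\zeta)\|_2$, and hence $\|W_t\bw-p'\bw\|\le2\|(1-E)W_t\bw\|$. By \eqref{eq:one}--\eqref{eq:three} and the Cauchy--Schwarz inequality, the function
\[
f_t(\omega)=\|W_t\bw-\bw\|=\lim_n\lim_{g\to\omega}\|V_{t,n}(1-q_n)w_g-w_g\|_2
\]
therefore satisfies $\varphi(f_t)\le2\sqrt{C\eps_t}$. For all $h,k\in\Gamma$, computing in the ultrapower along $\omega$,
\[
f_t(h\omega k)=\|W_t(w_h\bw w_k)-w_h\bw w_k\|=\|\alpha_t(w_h)W_t\bw-w_h\bw\|.
\]
So $f_t$ is right invariant, and
\[
\|\alpha_t(w_h)-w_h\|_2=\|\alpha_t(w_h)\bw-w_h\bw\|\le f_t(\omega)+f_t(h\omega).
\]
Applying $\varphi$ yields $\|\alpha_t(w_h)-w_h\|_2\le4\sqrt{C\eps_t}$ for every $h\in\Gamma$. As $S$ is finite, $\eps_t\to0$.
\end{proof}

\section{Conjugating \texorpdfstring{$\Delta(L\Gamma)$}{the image of the acting group}}\label{sec:conj}

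In this section and the next, $\Gamma$ is as in Theorem~\ref{thm:main}, $M=L\Lambda$ and $w_g=\Delta(u_g)$. For $\Lambda_{\rm cb}(\Gamma)=1$ the following is \cite[Proposition 6.1]{Din24}. Given Proposition~\ref{prop:uniform}, it follows from Popa's malleability and mixing arguments \cite[Sections 3 and 4]{Pop06a}, which we include.

\begin{prop}\label{prop:conj}
There is a unitary $\Omega\in\cM$ with $\Omega^*\Delta(Q)\Omega\subset\cQ$.
\end{prop}

\begin{proof}
Put $P=\Delta(Q)$ and $\gamma_t=\alpha_t\ot\alpha_t$, and write $\beta$ for $\beta\ot\beta$. By Lemma~\ref{lem:comult}, Proposition~\ref{prop:uniform} and flip symmetry, $\sup_g\|\gamma_t(w_g)-w_g\|_2\to0$ as $t\to0$. As $\Gamma$ is nonamenable, Lemma~\ref{lem:comult}(2) and flip symmetry also give $P'\cap(\tilde M\ovt\tilde M)\subset\cM$.

Let $p\in P'\cap\cM$ be a nonzero projection. We first show that $Pp\prec\cQ$ in $\cM$. Choose $t=2^{-j}$ with $\sup_g\|\gamma_t(w_g)-w_g\|_2<\|p\|_2$. The element of least $\|\cdot\|_2$ in the closed convex hull of $\{pw_g\gamma_t(w_g)^*\}_g$ is then nonzero. Its polar part $V=pV$ satisfies $w_gV=V\gamma_t(w_g)$ for all $g$. Since $\gamma_{-t}(V^*V)$ commutes with $P$, it lies in $\cM$ and is fixed by $\beta$; that is, $\gamma_{2t}\beta(V^*V)=V^*V$. So $V'=V\gamma_{2t}(\beta(V^*))$ is a partial isometry with the same left support as $V$, and $w_gV'=V'\gamma_{2t}(w_g)$. After $j$ such steps we obtain $0\ne V=pV$ with $w_gV=V\gamma_1(w_g)$. If $Pp\not\prec\cQ$, take $g_n$ with $\|E_\cQ(y\,pw_{g_n}z)\|_2\to0$ for all $y,z\in\cM$. By \eqref{eq:time1}, $\langle pw_{g_n}\xi\gamma_1(w_{g_n})^*,\eta\rangle\to0$ for $\xi,\eta\in\cM\gamma_1(\cM)$, and hence for all $\xi,\eta\in L^2(\tilde M\ovt\tilde M)$. This is false for $\xi=\eta=V$.

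Now take $m,q,\theta,V$ as in Theorem~\ref{thm:Popa} for $Pp\prec\cQ$, and put $\theta_g=\theta(w_gp)$ and $f=V^*V$. We claim that $f\in\M_m(\cQ)$. Both $f$ and its entrywise expectation $E_\cQ(f)$ commute with all $\theta_g$, and we may assume that $q$ is the support of $E_\cQ(f)$. The identity $\theta_gE_\cQ(f)=E_\cQ(V^*w_gV)$ then shows that the entries of $\theta_g$ escape as $g\to\infty$. If $y_n\in\cQ$ escapes and $y_n'\in\cQ$ is bounded, then
\[
\langle y_nzy_n',z'\rangle\to0\qquad\text{for all }z,z'\in\cM\ominus\cQ.
\]
Indeed, it suffices to take $z=u_x$ and $z'=u_{x'}$ with $x,x'\in G^2\setminus\Gamma^2$. Only the coefficients of $y_n$ on $\{l\in\Gamma^2\mid lx\Gamma^2=x'\Gamma^2\}$ then contribute, and one of the coordinate projections of this set is finite. Applying this to the entries of $z=f-E_\cQ(f)$ gives $\|z\|_2^2=\langle\theta_gz\theta_g^*,z\rangle\to0$. The claim follows, and so $V^*PV\subset\M_m(\cQ)$.

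Finally, let $\Omega\in\cM$ be a maximal partial isometry with $\Omega\Omega^*\in P'$ and $\Omega^*P\Omega\subset\cQ$. If $p=1-\Omega\Omega^*\ne0$, take $V$ and $f$ as above. Since $\cQ$ is a II$_1$ factor and $(\Tr\ot\tau)(f)\le\tau(p)$, there is $V_1\in\M_{m,1}(\cQ)$ with $V_1V_1^*=f$ and $V_1^*V_1\le1-\Omega^*\Omega$. Then $\Omega+VV_1$ contradicts maximality.
\end{proof}

\section{Asymptotic orthogonality and height}\label{sec:height}

Let $\Omega$ be any unitary as in Proposition~\ref{prop:conj}, and put $\Theta=\Ad(\Omega^*)\circ\Delta$. The algebra $D=\Theta(A)$ is abelian and is normalized by the unitaries $\Theta(u_g)\in\cQ$. We exploit this by an elementary form of the clustering arguments of \cite{Pop06b}, \cite[Section 6]{Ioa11} and \cite[Section 5]{IPV13}.

\begin{lem}\label{lem:d}
There are unitaries in $D$ arbitrarily close in $\|\cdot\|_2$ to $\ell^2((G\setminus\Gamma)^2)$.
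\end{lem}

\begin{proof}
Unitaries $u_a$ with $a\in H$ and $|a|\to\infty$ show that $M\not\prec Q$. By Theorem~\ref{thm:Popa}, this is also witnessed by a sequence $v_{s_n}$, and then $v_{s_n}\ot v_{s_n}$ shows that $\Delta(M)\not\prec Q\ovt M$. By the same theorem, there are $a_n\in H$ and $g_n\in\Gamma$ with $\|E_{Q\ovt M}(y\Delta(u_{a_n}u_{g_n})z)\|_2\to0$ for all $y,z\in\cM$. By flip symmetry the same holds for $E_{M\ovt Q}$. As $\Theta(u_{g_n})\in\cQ$, both expectations of $\Theta(u_{a_n})$ tend to $0$.
\end{proof}

\begin{lem}\label{lem:orth}
Let $g_n\to\infty$ in $\Gamma$, $y_n=\Theta(u_{g_n})$ and $x\in G^2$. If $\|P_{H^2k}(y_nu_xy_n^*)\|_2\to0$ for every $k\in\Gamma^2$, then $u_x$ is orthogonal to $D$.
\end{lem}

\begin{proof}
Say that a sequence $\xi_n\in L^2\cM$ is \emph{carried by} $Z\subset G^2$ if $\|\xi_n-P_Z\xi_n\|_2\to0$. For finite $L\subset\Gamma$, put $O_L=\{(a,s)\in G\mid a|_L=0\}$. We first observe that
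\begin{equation}\label{eq:carried}
y_nzy_n^*\text{ is carried by }O_L\times O_L\text{, for every }z\in\cM\text{ and every finite }L.
\end{equation}
It suffices to check this for $z=u_{x'}$. There is a finite set $F$ such that $lx'\in O_L\times O_L$ for all $l\in(\Gamma\setminus F)^2$. Since $y_n\in\cQ$ escapes, $y_nu_{x'}$ is carried by $O_L\times O_L$. This set is right $\Gamma^2$-invariant, and \eqref{eq:carried} follows.

Let $b\in\cU(D)$, and put $b_n=y_nby_n^*\in D$ and $c_n=y_nu_xy_n^*$. Given $0<\eps<1$, Lemma~\ref{lem:d} provides $d\in\cU(D)$, a finite set $J\subset G\setminus\Gamma$ and $d_0\in\ell^2(J\times J)$ with $\|d-d_0\|_2<\eps$. Let $K\subset\Gamma$ be a finite set containing $\supp a$ for all $(a,s)\in J$.

If $(a,s)\in J$ and $sL\supset K$, then $(a,s)O_L$ is disjoint from $O_K$, because $a|_K\ne0$. So by \eqref{eq:carried}, $d_0b_n$ is carried by $(G\setminus O_K)^2$.

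By \eqref{eq:carried} and the hypothesis, $c_n$ is carried by the pairs having at least one coordinate $(a',s')\in O_K$ with $s'\notin KK^{-1}$. For such a coordinate, $(a',s')J\subset O_K$, because $s'K\cap K=\emptyset$. So $c_nd_0$ is carried by the complement of $(G\setminus O_K)^2$.

Thus $\langle d_0b_n,c_nd_0\rangle\to0$. On the other hand, $D$ is abelian, so
\[
\langle b,u_x\rangle=\langle b_nd,c_nd\rangle=\langle db_n,c_nd\rangle,
\]
which differs from $\langle d_0b_n,c_nd_0\rangle$ by at most $3\eps$. Hence $\langle b,u_x\rangle=0$.
\end{proof}

Following \cite{Ioa11,IPV13}, the \emph{height} of $y\in L\Lambda$ is $\hgt(y)=\max_{s\in\Lambda}|\hat y(s)|$.

\begin{lem}\label{lem:height}
We have $\inf_{g\in\Gamma}\hgt(u_g)>0$.
\end{lem}

\begin{proof}
Suppose that $\hgt(u_{g_n})\to0$. Then $g_n\to\infty$. Write $y_n=\Theta(u_{g_n})=\sum_{l\in\Gamma^2}y_n(l)u_l$. For $z_1,z_2\in M$, the Cauchy--Schwarz inequality gives
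\[
|\tau(w_g(z_1\ot z_2))|=\Big|\sum_s\hat u_g(s)\tau(v_sz_1)\tau(v_sz_2)\Big|\le\hgt(u_g)\|z_1\|_2\|z_2\|_2.
\]
Since $y_n(l)=\tau(w_{g_n}\Omega u_l^*\Omega^*)$, approximating $\Omega$ in $\|\cdot\|_2$ by sums of elementary tensors shows that $\sup_l|y_n(l)|\to0$.

Let $x\in(G\setminus\Gamma)^2$, and write $x=(a,s)$ with $a\in H^2$ and $s\in\Gamma^2$. Both coordinates of $a$ are nonzero, so its stabilizer in $\Gamma^2$ has finite order $m$. For $k\in\Gamma^2$,
\[
\|P_{H^2k}(y_nu_xy_n^*)\|_2=\Big\|\sum_{l\in\Gamma^2}y_n(l)\overline{y_n(k^{-1}ls)}\,u_{l\cdot a}\Big\|_2
\le\sqrt m\,\sup_l|y_n(l)|\to0.
\]
By Lemma~\ref{lem:orth}, $D$ is orthogonal to $\ell^2((G\setminus\Gamma)^2)$. This contradicts Lemma~\ref{lem:d}.
\end{proof}

Since $\Gamma$ is i.c.c., all orbits of its conjugation action on $G\setminus\{e\}$ are infinite. By Neumann's lemma there is a sequence $k_n\in\Gamma$ such that
\begin{equation}\label{eq:neumann}
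k_nxk_n^{-1}\to\infty\qquad\text{for all }x\in G\setminus\{e\}.
\end{equation}
If $N$ is tracial and $\theta_g\in\cU(N)$, then $\Ad(\theta_{k_n}\ot u_{k_n})\to0$ weakly on the orthogonal complement of $N\ot1$. This gives the weak mixing property
\begin{equation}\label{eq:wm}
\{\theta_g\ot u_g\mid g\in\Gamma\}'\cap(N\ovt M)\subset N\ot1.
\end{equation}

The next result is a variant of \cite[Theorem 3.1]{IPV13} and \cite[Theorem 4.1]{KV17}, and its proof ends as theirs do. The latter theorem has a hypothesis on centralizers in $\Lambda$, which we avoid by using the unitary $R$ below.

\begin{prop}\label{prop:group}
There is a unitary $W\in M$ with $Wu_gW^*\in\T\{v_s\mid s\in\Lambda\}$ for all $g\in\Gamma$.
\end{prop}

\begin{proof}
The representation $U_g\xi=w_g\xi(1\ot u_g^*)$ on $L^2\cM$ commutes with the right action of $M\ot1$. So it takes values in the basic construction $\langle\cM,e_1\rangle$, where $e_1$ projects onto $L^2M\ot1$. For the canonical trace,
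\[
\Tr(e_1U_ge_1U_g^*)=\|E_{M\ot1}(w_g(1\ot u_g^*))\|_2^2=\sum_s|\hat u_g(s)|^4\ge\hgt(u_g)^4.
\]
By Lemma~\ref{lem:height}, the element of least $\|\cdot\|_{2,\Tr}$ in the closed convex hull of $\{U_ge_1U_g^*\}_g$ is nonzero. It commutes with every $U_g$, so one of its spectral projections gives a nonzero $U$-invariant right $M\ot1$-submodule of finite $M$-dimension. As $M$ is a factor, this module is isomorphic to $q(L^2M)^{\oplus m}$ for a projection $q\in\M_m(M)$. We obtain a homomorphism $\theta:\Gamma\to\cU(q\M_m(M)q)$ and a nonzero row $\xi=\xi(q\ot1)$, with entries in $L^2\cM$, such that $w_g\xi=\xi(\theta_g\ot u_g)$.

The polar part $V$ of $\xi$ satisfies the same relation. By \eqref{eq:wm} we may shrink $q$ so that $V^*V=q\ot1$. Then $(\Tr\ot\tau)(q)=\tau(VV^*)\le1$, so we may take $m=1$ and $V\in\cM$.

We claim that $q=1$. Let $\kappa$ be the $*$-antiautomorphism of $M$ with $\kappa(v_s)=v_s^*$, and let $R$ be the unitary on $L^2\cM$ with $R(v_s\ot v_t)=v_s\ot v_{t^{-1}s}$. Checking on group elements, we find
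\[
R\big(\Delta(y)\,\xi\,(z\ot z')\big)=(y\ot\kappa(z'))\,R(\xi)\,\Delta(z)\qquad(y,z,z'\in M,\ \xi\in L^2\cM).
\]
Thus the nonzero vector $\eta=R(V)$ satisfies $\eta=\eta\Delta(q)=(u_g\ot\kappa(u_g^*))\,\eta\,\Delta(\theta_g^*)$. Its left support commutes with all $u_g\ot\kappa(u_g^*)$. By \eqref{eq:wm} this support has the form $1\ot z$. Then $\kappa(z)$ commutes with all $u_g$, so $z=1$ by \eqref{eq:wm} again. As $\cM$ is finite, the right support of $\eta$ is $1$ as well. Hence $q=1$ and $V$ is unitary.

By flip symmetry, $V^*V_{21}$ is fixed by $\xi\mapsto(\theta_g\ot u_g)\xi(u_g\ot\theta_g)^*$. So the representation $\xi\mapsto\theta_g\xi u_g^*$ on $L^2M$ has an irreducible subrepresentation $\sigma$ of some finite dimension $n$. Taking the polar part of the row formed by an orthonormal basis, we get a nonzero partial isometry $V'\in\M_{1,n}(M)$ with $\theta_gV'=V'(\sigma(g)\ot u_g)$. By \eqref{eq:wm} and irreducibility, $V'^*V'$ is the identity of $\M_n(M)$. Comparing traces gives $n=1$. Therefore $\sigma$ is a character and $\Omega_1=V(V'\ot1)$ is a unitary with
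\[
\Delta(u_g)\,\Omega_1=\sigma(g)\,\Omega_1\,(u_g\ot u_g).
\]

The flip of $\Omega_1$ satisfies the same relation. Also, $(\Delta\ot\id)(\Omega_1)(\Omega_1\ot1)$ and $(\id\ot\Delta)(\Omega_1)(1\ot\Omega_1)$ both conjugate $\sigma(g)^2u_g^{\ot3}$ to $(\Delta\ot\id)\Delta(u_g)$. By \eqref{eq:wm}, $\Omega_1$ satisfies the hypotheses of Theorem~\ref{thm:IPV}, so $\Omega_1=\Delta(W^*)(W\ot W)$ for a unitary $W\in M$. Each unitary $y=\sigma(g)Wu_gW^*$ then satisfies $\Delta(y)=y\ot y$. Comparing Fourier coefficients shows that $y=v_s$ for some $s\in\Lambda$.
\end{proof}

\section{Proof of main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Identify $L\Lambda$ with $M$. Take $W$ from Proposition~\ref{prop:group} and replace each $v_s$ by $W^*v_sW$. Then $u_g\in\T v_{\delta(g)}$ for an injective homomorphism $\delta:\Gamma\to\Lambda$. The new comultiplication satisfies $\Delta(u_g)\in\T(u_g\ot u_g)$, so Lemma~\ref{lem:orth} is available with $\Omega=1$ and $D=\Delta(A)$.

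Apply it to the sequence $k_n$ of \eqref{eq:neumann}. For $x\in G^2\setminus H^2$, the image of $(k_n,k_n)x(k_n,k_n)^{-1}$ in $\Gamma^2$ tends to infinity, so $u_x\perp\Delta(A)$. Thus $\Delta(A)\subset A\ovt A$. It follows that
\[
\hat y(s)v_s=(\id\ot\tau)\big(\Delta(y)(1\ot v_s^*)\big)\in A\qquad(y\in A,\ s\in\Lambda).
\]
Hence $A=L\Sigma$, where $\Sigma=\{s\in\Lambda\mid v_s\in A\}$. This is an infinite abelian subgroup. It is normalized by $\delta(\Gamma)$ and meets $\delta(\Gamma)$ trivially. Since $A$ and $Q$ generate $M$, we get $\Lambda=\Sigma\rtimes\delta(\Gamma)$. Finally, $\Ad u_g=\Ad v_{\delta(g)}$, so the identification $L^\infty(X)=L\Sigma=L^\infty(\widehat\Sigma)$ is equivariant and trace preserving. It is therefore a conjugacy of the two actions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cartan}]
We distinguish two cases, as in \cite{Din24}. By \cite[Theorem 1.5]{BIP21}, the crossed product by any free ergodic p.m.p.\ action of a weakly amenable properly proximal group has a unique Cartan subalgebra up to unitary conjugacy. So we may assume that $\Gamma$ is non properly proximal.

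Since $M=L(\widehat Y\rtimes\Lambda)$, Theorem~\ref{thm:main} gives $\widehat Y\rtimes\Lambda=\Sigma\rtimes\Gamma$, with $L\Sigma$ unitarily conjugate to $L^\infty(X)$. It remains to see that $\widehat Y=\Sigma$; compare \cite[Lemma 6.2]{Din24}. Both subgroups are normal, and both generate maximal abelian subalgebras of $M$. If they met trivially they would commute, hence coincide, which is absurd. So there is $e\ne s\in\widehat Y\cap\Sigma$. The image of $\widehat Y$ in $\Gamma$ is a normal subgroup fixing $s$. It is finite because $\Gamma\actson\widehat\Sigma$ is mixing, and so it is trivial because $\Gamma$ is i.c.c. Thus $\widehat Y\subset\Sigma$, and equality follows since $L\widehat Y$ is maximal abelian.
\end{proof}

\end{document}
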